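\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\D{\mathcal{D}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title[Parabolic Gel'fand]{Type II blow-up for the parabolic Gel'fand equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite time blow-up for
\[
u_t=\Delta u+e^u
\]
in a ball or in $\R^n$. For every $n\ge10$ we show that there are solutions which blow up strictly faster than the ODE, and we find their blow-up profile.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega$ be a ball $B_R\subset\R^n$ or the whole space, in which case we put $R=\infty$. The parabolic Gel'fand equation, which models ignition in a solid fuel, is
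\begin{equation}\label{eq}
u_t=\Delta u+e^u\ \text{ in }\Omega\times(0,T),\qquad u=0\ \text{ on }\partial\Omega,\qquad u(\cdot,0)=u_0 .
\end{equation}
For $0\le u_0\in L^\infty(\Omega)$ it has a unique classical solution that is bounded on compact time intervals. We write $T=T(u_0)$ for its maximal existence time. If $T<\infty$, comparison with the ODE gives $(T-t)\|e^{u(t)}\|_\infty\ge1$.

\begin{defn}
Let $T<\infty$. The blow-up is of type I if $(T-t)\|e^{u(t)}\|_\infty$ stays bounded as $t\to T$, and of type II otherwise.
\end{defn}

Let $\D$ be the class of bounded, non-negative, radially non-increasing data, with the constants excluded if $\Omega=\R^n$. For $u_0\in\D$ one has $u_r<0$ for $0<r<R$ and $t>0$, so that $\|u(t)\|_\infty=u(0,t)$.

Blow-up is known to be of type I in several situations. Friedman - McLeod \cite{fm} proved this for solutions that increase in time. Fila - Pulkkinen \cite{fp} proved it for $u_0\in\D$ in a ball when $3\le n\le9$; for $n\le2$ see \cite{hv1,pu}. Souplet \cite[Section 1]{so} recorded as an open problem whether \eqref{eq} has any type II solution at all. As far as we know, the problem has remained open. Recent work on \eqref{eq} describes blow-up under a type I assumption \cite{fii}, or studies bounded self-similar solutions \cite{gl}.

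A related question concerns the backward self-similar profiles, that is, the solutions of
\begin{equation}\label{prof}
\Delta W-\frac y2\cdot\nabla W+e^W-1=0\quad\text{in }\R^n .
\end{equation}
For $n\ge3$ there are two explicit ones, $W=0$ and
\[
\Phi(y):=\log\frac{2(n-2)}{|y|^2}.
\]
Eberly - Troy \cite{et} found non-constant smooth radial profiles for $3\le n\le9$.

More is known for the nonlinearity $u^p$. Herrero - Vel\'azquez \cite{hv2} constructed type II solutions by matched asymptotics for $n\ge11$ and $p$ above the Joseph - Lundgren exponent, and Seki \cite{se} treated that exponent itself. Mizoguchi \cite{mi} excluded non-constant bounded radial profiles above the Lepin exponent. Matano - Merle \cite{mm1,mm2} characterized the type of radial blow-up through the limiting profile and studied threshold solutions. Our strategy is close in spirit to these last works.

To state the result, fix two functions. The first, $\phi\in\D$, is smooth with bounded derivatives, vanishes on $\partial\Omega$, and has $\phi_r<0$ for $0<r<R$. The second, $\psi\in C_c^\infty(B_1)$, is radially non-increasing and equals $1$ on $B_{1/2}$.

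\begin{theorem}\label{th1}
Let $n\ge10$. For every sufficiently small $\e>0$ there is $\kappa\in(0,3|\log\e|]$ such that the solution of \eqref{eq} with $u_0=\phi+\kappa\psi(\cdot/\e)$ blows up at a finite time $T$ and
\[
\lim_{t\to T}\,(T-t)\|e^{u(t)}\|_\infty=\infty .
\]
\end{theorem}

Thus type II blow-up occurs in every ball and in $\R^n$, and the perturbation of $\phi$ that produces it is arbitrarily small in $H^1$. By \cite{fp}, the dimension $10$ cannot be lowered to any $n\in[3,9]$ for data in $\D$ in a ball. We deduce Theorem \ref{th1} from a description of all blow-up solutions in this class.

\begin{theorem}\label{th2}
Let $n\ge10$, $u_0\in\D$ and $T=T(u_0)<\infty$. Then the origin is the only blow-up point, and exactly one of the following holds as $t\to T$.
\begin{itemize}
\item[i)] $u(y\sqrt{T-t},t)+\log(T-t)\to0$ locally uniformly in $\R^n$. In particular $(T-t)\|e^{u(t)}\|_\infty\to1$.
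\item[ii)] $u(y\sqrt{T-t},t)+\log(T-t)\to\Phi(y)$ locally uniformly in $\R^n\setminus\{0\}$, and $(T-t)\|e^{u(t)}\|_\infty\to\infty$. In this case $u(x,T)-\Phi(x)\to0$ as $x\to0$.
\end{itemize}
If there are $u_{0,j}\in\D$ with $u_{0,j}\to u_0$ in $L^\infty$ and $\liminf_jT(u_{0,j})>T$, then {\rm ii)} holds.
\end{theorem}

The main tool is an $\e$-regularity theorem (Proposition \ref{pr-eps}), valid in every dimension and without symmetry. It says that, under an upper bound on the Giga - Kohn energy, a solution is bounded wherever one scale-invariant Gaussian average of it is sufficiently negative. Statements of this kind for $u^p$ are due to Giga - Kohn \cite{gk2} and Chou - Du - Zheng \cite{cdz}. For stationary weak solutions of $-\Delta u=e^u$, Fu - Wang - Wang - Wu \cite{fwww} recently proved one that assumes smallness of both the mass and the Dirichlet energy. In our setting neither quantity is assumed to be small.

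The idea of the proof comes from the work of Hyder - Yang \cite{hy} on stable solutions of the fractional Gel'fand equation, which extends that of Wang \cite{wa}. They split the solution into the potential $v$ of $e^u$ and a harmonic remainder. On $\{v\le1\}$ the remainder controls $e^u$. The set $\{v>1\}$ is small, and the higher integrability given by stability shows that it carries little mass. We use the same splitting with the heat potential. There is no stability here, and the energy gives only an $L\log L$ bound. We compensate by splitting at a scale that depends on the point (Proposition \ref{pr-decay}).

It follows from $\e$-regularity that the blow-up times of the data in Theorem \ref{th1} omit an interval, so $T$ has a jump as a function of $\kappa$. At the jump the profile cannot be $0$. A new differential inequality shows that for $n\ge10$ the only other monotone profile is $\Phi$ (Lemma \ref{le-prof}). The method gives no rate for the type II solutions, and it does not decide whether non-radial ones exist in lower dimensions.

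Section 2 contains the energy estimates and the classification of profiles. In Section 3 we prove $\e$-regularity and then the two theorems.

\bigskip
\begin{center}
Notations:
\end{center}
\begin{enumerate}
\item[$G,\ P_\sigma$] \quad the heat kernel $G(x,\sigma)=(4\pi\sigma)^{-n/2}e^{-|x|^2/4\sigma}$ and the heat semigroup.
\item[$\rho,\ L$] \quad $\rho=G(\cdot,1)$ and $L=\Delta-\frac y2\cdot\nabla$.
\item[$\la g\ra,\ \|g\|$] \quad $\int g\rho\,dy$ and $\la g^2\ra^{1/2}$. The weighted spaces are $L^2_\rho$ and $H^1_\rho$.
\item[$C,\ c$] \quad positive constants whose values need not be the same at each occurrence.
\end{enumerate}

\section{Preliminary results}
We shall use the compactness of the embedding $H^1_\rho\subset L^2_\rho$ and the standard inequalities
\begin{equation}\label{poinc}
\|g-\la g\ra\|^2\le2\|\nabla g\|^2,\qquad \||y|g\|\le C(\|g\|+\|\nabla g\|).
\end{equation}

To cover the ball and the whole space together, we allow a bounded forcing term. We call $u$ \emph{admissible} on $[t_*,T)$ if
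\[
u_t=\Delta u+e^u+f\quad\text{in }\R^n\times[t_*,T),\qquad |f|\le f_0,
\]
and $u$ and all its derivatives are bounded on $\R^n\times[t_*,T']$ for each $T'<T$. For a \emph{centre} $z=(x_0,t_0)$ with $t_*<t_0\le T$, we introduce the similarity variables of \cite{gk1}:
\[
w_z(y,\tau):=u(x_0+e^{-\tau/2}y,\,t_0-e^{-\tau})-\tau,\qquad k(\tau):=f_0e^{-\tau}.
\]
We consider only those $\tau$ for which $t_0-e^{-\tau}\ge t_*$ and $k(\tau)\le1$, and we drop the index $z$ when the centre is clear. Then
\begin{equation}\label{eqw}
w_\tau=Lw+e^w-1+\tilde f,\qquad|\tilde f|\le k .
\end{equation}
Set
\[
m:=\la w\ra,\qquad M:=\la e^w\ra,\qquad E:=\tfrac12\|\nabla w\|^2-M+m+\tfrac14k^2 .
\]
The value of these functions ``at time $t$'' is their value at $\tau=-\log(t_0-t)$. With $\sigma=e^{-\tau}$ we have
\begin{equation}\label{m}
m=P_\sigma u(\cdot,t_0-\sigma)(x_0)+\log\sigma,\qquad m'=M-1+\la\tilde f\ra\ge M-2 .
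\end{equation}
The rescaling $u\mapsto u(x_0+rx,t_0+r^2t)+2\log r$, $f_0\mapsto r^2f_0$ only translates $\tau$.

\begin{lemma}\label{le-mon}
For every centre, $E'\le-\frac12\|w_\tau\|^2$, $m\le k$ and $E\ge m-2$. In particular, if $E(\tau_1)\le\Lambda$ and $\tau_2>\tau_1$, then
\begin{equation}\label{diss}
\frac{(m(\tau_2)-m(\tau_1))^2}{\tau_2-\tau_1}\le\int_{\tau_1}^{\tau_2}\|w_\tau\|^2d\tau\le2\big(\Lambda+2-m(\tau_2)\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eqw}, $E'=-\|w_\tau\|^2+\la w_\tau\tilde f\ra-\frac12k^2\le-\frac12\|w_\tau\|^2$. For the other two bounds we may assume $t_0<T$, by continuity in $t_0$. Then $m\to-\infty$ and $m-E\to0$ as $\tau\to\infty$.

Jensen's inequality gives $M\ge1+m$, so $(m-k)'\ge m\ge m-k$. If $m-k$ were positive at some time, it would remain positive, which is impossible.

Next, $g:=m-E\le M$. Wherever $g>2$ we have $g'\ge m'\ge M-2>0$. Since $g\to0$, it follows that $g\le2$. Finally, \eqref{diss} follows from these bounds and $|m'|\le\|w_\tau\|$.
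\end{proof}

\begin{lemma}\label{le-est}
Let $\Lambda,\mu\ge1$, $E(\tau_1)\le\Lambda$ and $m(\tau_1)\ge-\mu$. Then, with $C=C(n,\Lambda)$,
\begin{gather}
\|w(\tau)-m(\tau_1)\|\le C\sqrt\mu\qquad\text{for }\tau_1\le\tau\le\tau_1+2,\label{est1}\\
\int_{\tau_1}^{\tau_1+2}\Big(M+\|\nabla w\|^2+\big\la(1+|y|^2)(w-m)_+e^w\big\ra\Big)d\tau\le C\mu.\label{est2}
\end{gather}
\end{lemma}

\begin{proof}
On this interval $-\mu-4\le m\le1$. Hence $\int\|w_\tau\|^2\le C\mu$ by \eqref{diss}, and $\int M\le C\mu$ by \eqref{m}. Since $\|\nabla w\|^2\le2(\Lambda+M-m)$, also $\int\|\nabla w\|^2\le C\mu$. By \eqref{poinc}, $\|w-m\|\le C\sqrt\mu$ at some time of the interval. Together with the bound on $w_\tau$, this gives \eqref{est1}.

For the last term we use a Pohozaev identity as in \cite{gk1}. The function $q:=n-|y|^2/2$ satisfies $\mathrm{div}(y\rho)=q\rho$, $Lq=-q$ and $\la q\ra=0$. Integrating by parts,
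\begin{gather*}
\la Lw\;y\cdot\nabla w\ra=\la(\tfrac q2-1)|\nabla w|^2\ra,\\
\la(e^w-1)\,y\cdot\nabla w\ra=-\la(e^w-w)q\ra=-\la(Lw+e^w-1)q\ra .
\end{gather*}
Therefore $\la(w_\tau-\tilde f)(y\cdot\nabla w+q)\ra=\la(\frac q2-1)|\nabla w|^2\ra$, and so
\[
\||y|\nabla w\|^2\le C(\|\nabla w\|^2+\|w_\tau\|^2+1).
\]
Now test \eqref{eqw} with $\zeta:=(1+|y|^2)(w-m)_+$. Applying \eqref{poinc} to $w-m$ and to $|y|(w-m)$ gives $\|\zeta\|\le C\|(1+|y|)\nabla w\|$. Thus
\[
\la e^w\zeta\ra=\la(w_\tau+1-\tilde f)\zeta\ra+\la\nabla w\cdot\nabla\zeta\ra\le C(\|\nabla w\|^2+\|w_\tau\|^2+1).
\]
Integration in $\tau$ proves \eqref{est2}.
\end{proof}

Estimate \eqref{est1} allows us to move the centre. Let $z_0=(0,0)$, $E_{z_0}(0)\le\Lambda$ and $m_{z_0}(0)=-\mu\le-1$. Let $z=(x,t)$ with $|x|\le A$ and $-\frac12\le t\le0$, and put $\tau_z:=-\log(1+t)$, which corresponds to the time $-1$. The functions $G(x-\cdot,1+t)/\rho$ are bounded in $L^2_\rho$. Hence \eqref{m}, \eqref{est1} and the Cauchy-Schwarz inequality give
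\begin{equation}\label{move}
m_z(\tau_z)\le-\mu+C(n,\Lambda,A)\sqrt\mu .
\end{equation}

The next lemma is a local form of an argument of Friedman - McLeod \cite{fm}. We include the proof because we need the dependence of the constant.

\begin{lemma}\label{le-out}
Let $u$ solve \eqref{eq} with $u_0\in\D$. Let $0<r_1<r_2<R$, $b>0$ and $0\le t_*<T$. Suppose that $u(\cdot,t_*)$ is smooth in $\Omega$ and satisfies $u_r\le-be^{u/2}$ on $[r_1,r_2]$. Then
\[
u\le C(n,r_1,r_2,b)\qquad\text{for }r\ge r_2,\quad t_*\le t<\min\{T,t_*+1\}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal L=\partial_r^2+\frac{n-1}r\partial_r-\frac{n-1}{r^2}$. Let $d>0$ be a first Dirichlet eigenfunction of $-\mathcal L$ on $(r_1,r_2)$, with eigenvalue $\lambda>0$, scaled so that $d\le b$ and $|d'|\le\frac12$. Put $\gamma=e^{-\lambda(t-t_*)}d$ and $J=u_r+\gamma e^{u/2}$. Since $\gamma_t=\mathcal L\gamma$ and $u\ge0$,
\begin{align*}
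J_t-\mathcal LJ&=e^uu_r+e^{u/2}\big(\tfrac12\gamma e^u-\tfrac14\gamma u_r^2-\gamma_ru_r\big)\\
&\le(e^u-\gamma_re^{u/2})J-\gamma e^u\big(\tfrac12e^{u/2}-\gamma_r\big)\le(e^u-\gamma_re^{u/2})J .
\end{align*}
We have $J\le0$ on the parabolic boundary, so $J\le0$. This says $(e^{-u/2})_r\ge\gamma/2$, whence $e^{-u(r_2,t)/2}\ge\frac12e^{-\lambda}\int d\,dr$. As $u_r\le0$, the lemma follows.
\end{proof}

We now reduce \eqref{eq} to the admissible setting. If $\Omega=\R^n$, we take $\chi\equiv1$ and $f_0=0$. If $\Omega=B_R$, we fix a radially non-increasing $\chi\in C_c^\infty(B_{3R/4})$ with $\chi=1$ on $B_{2R/3}$. Then $\tilde u:=\chi u$ is radially non-increasing, and its forcing term
\[
f=\chi e^u-e^{\chi u}-2\nabla\chi\cdot\nabla u-u\Delta\chi
\]
vanishes in $B_{2R/3}$. Apply Lemma \ref{le-out} with $r_1=R/4$ and $r_2=R/2$, followed by interior gradient estimates. We find that $\tilde u$ is admissible on $[t_*,\min\{T,t_*+1\})$, and that
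\begin{equation}\label{f0}
f_0\ \text{ depends only on }n,\ R,\ b\text{ and }\|u(\cdot,t_*)\|_{C^2(\overline B_{7R/8}\setminus B_{R/2})}.
\end{equation}

The assumption $n\ge10$ enters only through the following lemma.

\begin{lemma}\label{le-prof}
Let $n\ge10$. Let $W\in H^1_\rho$ be a radially non-increasing distributional solution of \eqref{prof} with $\la e^W\ra=1$. Then $W\equiv0$ or $W\equiv\Phi$.
\end{lemma}

\begin{proof}
By monotonicity $W$ is locally bounded, hence smooth, away from the origin. We regard it as a function of $\xi=|y|^2/4$, and we write
\[
\alpha:=\frac n2-1\ge4,\qquad \dot g:=\xi\frac{dg}{d\xi},\qquad\theta:=-\dot W .
\]
Then $\Phi=\log(\alpha/\xi)$, and \eqref{prof} becomes
\begin{equation}\label{theta}
\dot\theta=(\xi-\alpha)\theta+\xi(e^W-1).
\end{equation}
Integrating \eqref{prof} against $\rho$ over balls and using $\la e^W\ra=1$, we get
\begin{equation}\label{int}
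\xi^\alpha e^{-\xi}\theta(\xi)=\int_0^\xi s^\alpha e^{-s}(e^{W(s)}-1)\,ds=\int_\xi^\infty s^\alpha e^{-s}(1-e^{W(s)})\,ds .
\end{equation}

\emph{Step 1: if $W(0^+)=\infty$, then $W=\Phi$.} For small $\xi$, \eqref{int} and monotonicity give
\begin{equation}\label{two}
c\,\xi e^{W(\xi)}\le\theta(\xi)\le C\sup_{s\le\xi}se^{W(s)}.
\end{equation}
The first inequality says $\frac d{d\xi}e^{-W}\ge c$. So $\xi e^W$ is bounded near $0$, and then so is $\theta$. Hence $h:=W-\Phi$ is bounded above and $\dot h=1-\theta$ is bounded near $0$. By \eqref{theta},
\[
\ddot h+(\alpha-\xi)\dot h+\alpha(e^h-1)=0 .
\]
Thus $H:=\frac12\dot h^2+\alpha(e^h-1-h)\ge0$ satisfies $\dot H=-(\alpha-\xi)\dot h^2$, and $H$ increases to a limit $H_0\le\infty$ as $\xi\downarrow0$.

If $H_0=\infty$, then $h\to-\infty$, and $\theta\to0$ by \eqref{two}. This gives $e^W\le C\xi^{-1/2}$, and then $\theta\le C\xi^{1/2}$ by \eqref{two} again. So $W$ is bounded near $0$, a contradiction.

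Therefore $H_0<\infty$ and $\int_0^1\dot h^2\,d\xi/\xi<\infty$. Moreover $h$ and its first three derivatives in $\log\xi$ are bounded near $0$. It follows that $\dot h\to0$ and $\ddot h\to0$, so $h\to0$ and $H_0=0$. Hence $H\equiv0$ on $(0,\alpha)$, and $h\equiv0$.

\smallskip
From now on $W$ is bounded near $0$, and hence smooth in $\xi\ge0$. We assume $W\not\equiv0$ and derive a contradiction. Since $\la e^W\ra=1$, we have $W(0)>0>W(\infty)$, and \eqref{int} shows that $\theta>0$ on $(0,\infty)$.

\emph{Step 2: a first order system.} Put
\[
\delta:=\dot\theta/\theta,\qquad\nu:=\delta+\theta-1 .
\]
Equation \eqref{theta} reads $\xi e^W=\theta(\delta+\alpha-\xi)+\xi$. We differentiate it, using $\xi\frac d{d\xi}(\xi e^W)=(1-\theta)\xi e^W$, and obtain
\begin{equation}\label{sys}
\dot\delta=\nu(\xi-\alpha-\delta),\qquad\dot\nu=(\xi-\alpha)\nu+\delta(1-\delta).
\end{equation}
Let $p:=(e^{W(0)}-1)/(\alpha+1)>0$. Expanding \eqref{theta} at $0$ gives $\theta=p\xi-\frac{\alpha+1}{\alpha+2}p^2\xi^2+O(\xi^3)$, so that
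\begin{equation}\label{zero}
\delta=1-\frac{\alpha+1}{\alpha+2}\,p\xi+O(\xi^2),\qquad\nu=\frac{p\xi}{\alpha+2}+O(\xi^2).
\end{equation}
At infinity we use \eqref{int} in the form
\[
\theta(\xi)=\int_0^\infty(1+s/\xi)^\alpha e^{-s}\big(1-e^{W(\xi+s)}\big)\,ds .
\]
It gives $\theta\to1-e^{W(\infty)}>0$. Therefore $W(\infty)=-\infty$ and $\theta\to1$. Differentiation under the integral sign gives $\dot\theta=O(\xi^{-1}+e^{W(\xi)})$. Thus $\delta\to0$ and $\nu\to0$ as $\xi\to\infty$.

\emph{Step 3: a bound on $\nu$.} By \eqref{zero} there is a maximal interval $(0,X)$ on which $\nu>0$ and $\delta<1$. Suppose that $X<\infty$ and $\delta(X)=1$. Then $\nu(X)=\theta(X)>0$ and $\dot\delta(X)\ge0$, so $X\ge\alpha+1$. The equation
\[
\dot\delta+\nu(\delta-1)=\nu(\xi-\alpha-1)
\]
shows that $\delta\ge1$ beyond $X$ as long as $\nu>0$. On the other hand, $\delta\ge1$ implies $\nu\ge\theta>0$. Hence $\delta\ge1$ on $[X,\infty)$, contrary to Step 2.

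So either $X=\infty$ or $\nu(X)=0$. In both cases $\nu$ attains its maximum over $(0,X)$ at an interior point. From \eqref{sys},
\begin{equation}\label{nu2}
\ddot\nu=(\xi-\alpha+2-2\delta)\dot\nu+(\alpha-\delta+2\delta^2)\nu-2\delta(1-\delta)^2 .
\end{equation}
At the maximum point this gives $3\nu\le2\delta(1-\delta)^2\le2$. Thus $0<\nu<1$ on $(0,X)$.

\emph{Step 4: the contradiction.} Let $Z:=\dot\nu+2\nu-\nu^2$. The second equation in \eqref{sys} gives $(\xi-\alpha)\dot\nu=(\xi-\alpha)Z-(2-\nu)(\dot\nu-\delta+\delta^2)$. Inserting this in \eqref{nu2}, we find
\begin{gather*}
\dot Z=(\xi-\alpha+2-2\delta-\nu)Z+\mathcal P,\\
\mathcal P:=(\alpha-4)\nu+2\delta^2(1-\delta)+2\nu\delta+3\nu\delta^2+\nu^2(4-2\delta-\nu).
\end{gather*}
We claim that $\mathcal P\ge0$ on $(0,X)$. If $0\le\delta<1$, every term is non-negative, because $\alpha\ge4$ and $0<\nu<1$. If $\delta<0$, then $\mathcal P\ge2\delta^2+2\nu\delta+3\nu^2\ge0$.

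By \eqref{zero}, $Z>0$ near $0$. So $Z>0$ on $(0,X)$, and also at $X$ if $X<\infty$. But in that case $\nu(X)=0$ and $Z(X)=\dot\nu(X)\le0$. Hence $X=\infty$. Then $\dot Z\ge Z$ for large $\xi$, so $Z\to\infty$ and $\dot\nu\to\infty$. This contradicts $\nu<1$.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}
We begin with the decay estimate. It says that once $m$ is very negative, the reaction is too weak to make it increase. In the two propositions below $n\ge1$ is arbitrary and no symmetry is assumed.

\begin{proposition}\label{pr-decay}
For $\Lambda\ge1$ there is $\mu_1=\mu_1(n,\Lambda)$ with the following property. Let $u$ be admissible on $[-1,0)$ with $f_0\le1$. Suppose that $E_z\le\Lambda$ at time $-1$ for all $z\in\R^n\times[-e^{-1},0]$, and let $z_0=(0,0)$. Then
\[
m_{z_0}(0)\le-\mu_1\quad\Longrightarrow\quad m_{z_0}(2)\le m_{z_0}(1).
\]
\end{proposition}

\begin{proof}
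Write $w=w_{z_0}$ and $\mu=-m(0)$. By \eqref{m} and $k\le e^{-\tau}$, it suffices to show that
\begin{equation}\label{goal}
\int_1^2\!\!\int e^w\rho\,dy\,d\tau\le\frac12
\end{equation}
for large $\mu$. By \eqref{est1} we may assume $m\le-\frac34\mu$ on $[0,2]$.

The set $\{w\le-\mu/2\}$ contributes at most $e^{-\mu/2}$ to \eqref{goal}. On $\{w>-\mu/2,\ |y|>A\}$ we have $w-m\ge\mu/4$, so by \eqref{est2} this set contributes at most $C/A^2$. In the same way $\{w>K\mu\}$ contributes at most $C/K$. We fix $A,K\ge1$, depending on $n$ and $\Lambda$, such that $C/A^2+C/K\le\frac14$. The remaining contribution is at most $C\int_Se^u\,dx\,dt$, where
\[
Q:=B_A\times[-e^{-1},-e^{-2}],\qquad S:=\{z\in Q:\ u(z)\le K\mu+2\}.
\]
We show that this integral is small when $\mu$ is large.

For $z=(x,t)\in Q$ and $j\ge1$, consider the truncated heat potential
\[
v_j(z):=\int_0^{e^{-j}}P_s\big(e^{u(\cdot,t-s)}\big)(x)\,ds=\int_j^\infty M_z\,d\tau .
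\]
Since $m_z(\tau)+\tau\to u(z)$ as $\tau\to\infty$, integration of \eqref{m} yields the splitting
\begin{equation}\label{split}
u(z)\le v_j(z)+\big(m_z(j)+j\big)+1 .
\end{equation}

We first estimate the term $m_z(j)$. Let $N:=\lceil(K+1)\mu\rceil$ and $c_0:=\frac1{16(K+1)}$. We claim that for large $\mu$
\begin{equation}\label{cal}
m_z(j)\le-c_0\mu\qquad\text{for }z\in Q,\ 1\le j\le N .
\end{equation}
Suppose that this fails for some $z$ and $j$. As $\tau_z\in[0,1]$, \eqref{move} and \eqref{diss} give
\[
-c_0\mu<m_z(j)\le-\mu+C\sqrt\mu+\sqrt{2N(\Lambda+2+c_0\mu)}=\big(-1+8^{-1/2}+o(1)\big)\mu ,
\]
which is false for large $\mu$.

Next we estimate the potential. For $t\in[-e^{-1},-e^{-2}]$ we have $\mathbf 1_{B_A}\le CG(\cdot,-t)$, and so $P_s\mathbf 1_{B_A}\le CG(\cdot,s-t)$. Fubini's theorem and \eqref{est2} give
\begin{equation}\label{cheb}
|Q\cap\{v_j>1\}|\le\int_Qv_j\le Ce^{-j}\int_0^2M_{z_0}\,d\tau\le C\mu e^{-j}.
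\end{equation}

We now split $S$ according to the first integer $j$ for which $v_j\le1$, and use \eqref{split}--\eqref{cheb}.
\begin{itemize}
\item On $\{v_1\le1\}$ we have $e^u\le e^{3-c_0\mu}$.
\item For $2\le j\le N$, the set $\{v_j\le1<v_{j-1}\}$ has measure at most $C\mu e^{-j}$, and on it $e^u\le e^{j+2-c_0\mu}$.
\item The set $S\cap\{v_N>1\}$ has measure at most $C\mu e^{-(K+1)\mu}$, and on it $e^u\le e^{K\mu+2}$.
\end{itemize}
Adding these contributions, $\int_Se^u\le C\mu^2e^{-c_0\mu}$. This proves \eqref{goal} for large $\mu$.
\end{proof}

Iteration of this estimate gives $\e$-regularity.

\begin{proposition}\label{pr-eps}
For $\Lambda\ge1$ there is $\mu_0=\mu_0(n,\Lambda)\ge1$ with the following property. Let $u$ be admissible on $[t_0-r^2,t_0)$ with $r^2f_0\le1$. Suppose that $E_z\le\Lambda$ at time $t_0-r^2$ for all $z\in\R^n\times[t_0-\frac34r^2,t_0]$. If
\[
P_{r^2}u(\cdot,t_0-r^2)(x_0)+2\log r\le-\mu_0,
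\]
then $e^u\le64r^{-2}$ in $B_{r/2}(x_0)\times[t_0-\frac14r^2,t_0)$.
\end{proposition}

\begin{proof}
We may assume $(x_0,t_0)=(0,0)$ and $r=1$. Then $\mu:=-m_{(0,0)}(0)\ge\mu_0$. Let $z=(x,t)\in\overline B_1\times[-\frac12,0)$. If $\mu_0$ is large, then \eqref{move} and \eqref{est1} give $m_z\le-\mu/2\le-\mu_1$ on $[\tau_z,\tau_z+2]$.

We apply Proposition \ref{pr-decay}, after rescaling about $z$, at $\tau_z,\tau_z+1,\tau_z+2,\dots$ in turn. The centres that it requires have times at least $t-(1+t)/e>-\frac34$, so their energy is at most $\Lambda$ by Lemma \ref{le-mon}. By induction, $m_z(\tau_z+j)\le-\mu/2$ for all integers $j\ge0$. Since $m_z'\ge-2$,
\begin{equation}\label{all}
m_z(\tau)\le2-\mu/2\qquad\text{for all }z\in\overline B_1\times[-\tfrac12,0)\text{ and }\tau\ge\tau_z .
\end{equation}

We conclude with the usual point selection argument. Suppose that $e^u>64$ at some $(x_1,t_1)\in B_{1/2}\times[-\frac14,0)$, and let $Q_s:=\overline B_s(x_1)\times[t_1-s^2,t_1]$. Choose $s_0\in[0,\frac12)$ that maximizes $(\frac12-s)^2\max_{Q_s}e^u$, and let $z=(x,t)$ be a maximum point of $u$ in $Q_{s_0}$. Put $d=\frac12(\frac12-s_0)$ and $\ell=e^{-u(z)/2}$. The maximal value is at least $16$, so $2\ell\le d$. Moreover $e^u\le4\ell^{-2}$ on $Q_{s_0+d}$, which contains $B_{2\ell}(x)\times[t-\ell^2,t]$. On this last cylinder
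\[
(x',t')\mapsto u(z)+\log4-u(x',t')+5\ell^{-2}(t'-t+\ell^2)
\]
is a non-negative supersolution of the heat equation, with value $5+\log4$ at $z$. Comparison with the Dirichlet heat kernel of $B_{2\ell}(x)$ shows that its mean over $B_\ell(x)$ at time $t-\ell^2$ is at most $C(n)$. In other words,
\[
\int_{B_1}w_z(y,\tau)\,dy\ge-C\qquad\text{for }\tau=-2\log\ell .
\]
Let $\mu':=-m_z(\tau)$. By \eqref{est1}, $\|w_z(\tau)+\mu'\|\le C\sqrt{\mu'}$. Hence $\mu'\le C+C\sqrt{\mu'}$, which contradicts \eqref{all} when $\mu_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Fix $t_*\in(0,T)$ with $T-t_*<\frac12$. Since $u_r(\cdot,t_*)<0$, Lemma \ref{le-out} applies with arbitrarily small $r_2$. So the origin is the only blow-up point. The function $\tilde u=\chi u$ is admissible on $[t_*,T)$.

Choose $t'\in[t_*,T)$ with $(T-t')f_0\le1$. At time $t'$ the functions $\tilde u$ and $\nabla\tilde u$ are bounded. Hence there is $\Lambda\ge1$ such that $E_z\le\Lambda$ for every centre at time $t'$, and so at all later times. Proposition \ref{pr-eps} is therefore available at every centre and scale after $t'$. Let $w$ be the function associated with $\tilde u$ and the centre $(0,T)$.

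\emph{Step 1: convergence to a profile.} As $u(0,t)\to\infty$, Proposition \ref{pr-eps} forces $m(\tau)>-\mu_0$ for all large $\tau$. Then $\int^\infty\|w_\tau\|^2d\tau<\infty$ by \eqref{diss}, and Lemma \ref{le-est} holds with $\mu=\mu_0$ on every late time interval.

Let $\tau_j\to\infty$. The averages of $w$ over $[\tau_j,\tau_j+2]$ are bounded in $H^1_\rho$, and
\[
\sup_{0\le s\le2}\|w(\tau_j+s)-w(\tau_j)\|\to0 .
\]
So along a subsequence $w(\tau_j+s)\to W$ in $L^2_\rho$, uniformly in $s\in[0,2]$, where $W\in H^1_\rho$ is radially non-increasing. By \eqref{est2}, the functions $e^{w(y,\tau_j+s)}$ are uniformly integrable with respect to $\rho\,dy\,ds$, so they converge to $e^W$ in $L^1$. Passing to the limit in \eqref{eqw} and \eqref{m}, we see that $W$ solves \eqref{prof} and that $\la e^W\ra=1$.

By Lemma \ref{le-prof}, $W=0$ or $W=\Phi$. The $\omega$-limit set of a continuous, relatively compact curve is connected. Hence, as $\tau\to\infty$, either $w(\tau)\to0$ or $w(\tau)\to\Phi$ in $L^2_\rho$.

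\emph{Step 2: the case $w\to0$.} Let $\sigma_0=e^{-\mu_0-1}$, $t=T-e^{-\tau}$ and $r^2=\sigma_0e^{-\tau}$. With $\sigma_1=\sigma_0/(1+\sigma_0)$ we have
\[
P_{r^2}\tilde u(\cdot,t-r^2)(0)+2\log r=\log\sigma_1+\int w\big(y,\tau-\log(1+\sigma_0)\big)G(y,\sigma_1)\,dy .
\]
This is at most $-\mu_0$ for large $\tau$. Proposition \ref{pr-eps} at the centre $(0,t)$ gives $w(0,\tau)\le\log(64/\sigma_0)$. Thus $e^w$ is bounded. By interior parabolic estimates $w\to0$ locally uniformly, which is i).

\emph{Step 3: the case $w\to\Phi$.} Since $w$ is monotone in $|y|$ and $\Phi$ is continuous away from $0$, the convergence is locally uniform in $\R^n\setminus\{0\}$. As $w(0,\tau)\ge w(y,\tau)$ for all $y$, we get $w(0,\tau)\to\infty$.

For the final profile, let $u^\lambda(x,t):=\tilde u(\lambda x,T+\lambda^2t)+2\log\lambda$ and fix a unit vector $\omega$. For each $t<0$, as $\lambda\to0$, we have $u^\lambda(\cdot,t)\to\Phi$ in $L^2(G(x,-t)dx)$ and at $\omega$. Choose $r\in(0,\frac12)$ with $\Phi(\omega)+2\log r<-\mu_0$. As $\Phi$ is superharmonic,
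\[
\lim_{\lambda\to0}P_{r^2}u^\lambda(\cdot,-r^2)(\omega)=P_{r^2}\Phi(\omega)\le\Phi(\omega).
\]
By Proposition \ref{pr-eps}, for small $\lambda$ the functions $u^\lambda$ are uniformly bounded above in $B_{r/2}(\omega)\times[-\frac14r^2,0)$. They are uniformly bounded below there too, because $u^\lambda(\cdot,t)\ge P_{t+r^2}u^\lambda(\cdot,-r^2)-1$. Hence they are equicontinuous near $(\omega,0)$, up to $t=0$. It follows that $u^\lambda(\omega,0)\to\Phi(\omega)$, that is, $u(x,T)-\Phi(x)\to0$ as $x\to0$. This is ii).

\emph{Step 4: the last assertion.} Let $u_j$ be the solution with data $u_{0,j}$. We may assume $T(u_{0,j})>T+d$ for some $d\in(0,\frac12)$. By continuous dependence, $u_j(\cdot,t)\to u(\cdot,t)$ in $L^\infty$ and in $C^2_{\mathrm{loc}}$ for each $t\in(0,T)$. By \eqref{f0}, for large $j$ the functions $\chi u_j$ are admissible on $[t_*,T+d)$, with $f_0$ independent of $j$.

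Take $t=T-e^{-\tau}$ close to $T$ and $\sigma=\frac32e^{-\tau}$. The bound $m\le k$ for $\chi u_j$ at the centre $(0,t+\sigma)$ reads
\[
P_\sigma(\chi u_j)(\cdot,t)(0)+\log\sigma\le f_0\sigma .
\]
Letting $j\to\infty$, we obtain
\[
\int w(y,\tau)G(y,\tfrac32)\,dy+\log\tfrac32\le Ce^{-\tau}.
\]
Since $G(\cdot,\frac32)/\rho\in L^2_\rho$, this excludes $w\to0$. Hence ii) holds.
\end{proof}

It remains to find data at which the blow-up time jumps. Let $T_{\e,\kappa}$ be the maximal existence time for $u_0=\phi+\kappa\psi(\cdot/\e)$.

\begin{lemma}\label{le-gap}
Let $n\ge3$. There are $t_1\in(0,\frac12T(\phi))$ and $\e_1>0$ such that
\[
T_{\e,\kappa}\notin[t_1,2t_1]\qquad\text{for all }0<\e<\e_1\text{ and }0\le\kappa\le3|\log\e| .
\]
\end{lemma}

\begin{proof}
For $\e<R/4$ the data coincide with $\phi$ outside $B_{R/4}$. By \eqref{f0} with $t_*=0$, the function $\tilde u=\chi u$ is admissible on $[0,\min\{T_{\e,\kappa},1\})$, with $f_0$ independent of $\e$ and $\kappa$. Let $t_1<\frac12\min\{1,T(\phi)\}$ satisfy $2t_1f_0\le1$.

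Suppose that $T:=T_{\e,\kappa}\in[t_1,2t_1]$. Let $z=(x,\sigma)$ be a centre with $T/4\le\sigma\le T$. At time $0$, both $E_z$ and $m_z$ are bounded above by
\[
\frac\sigma2P_\sigma|\nabla\tilde u(\cdot,0)|^2(x)+P_\sigma\tilde u(\cdot,0)(x)+\log\sigma+\frac14 .
\]
Since $\tilde u(\cdot,0)=\chi\phi+\kappa\psi(\cdot/\e)$, this is at most
\[
C_1+\log t_1+C_2\,t_1^{-n/2}\e^{n-2}|\log\e|^2,
\]
with $C_1$ and $C_2$ independent of $t_1,\e,\kappa$. We fix $t_1$ so small that $C_1+\log t_1\le-\mu_0(n,1)-1$. Then we fix $\e_1$ so small that the last term is at most $1$ for $\e<\e_1$.

Proposition \ref{pr-eps} now applies at $(0,T)$ with $r^2=T$ and $\Lambda=1$. It shows that $u(0,t)=\|u(t)\|_\infty$ stays bounded as $t\to T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\bar\kappa=3|\log\e|$. We first bound $T_{\e,\bar\kappa}$. Let $\varphi>0$ be the first Dirichlet eigenfunction of $B_{\e/2}$, with $\int\varphi=1$, and put $Y(t)=\int_{B_{\e/2}}u\varphi\,dx$. Since $u\ge0$, Jensen's inequality gives
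\[
Y'\ge e^Y-C\e^{-2}Y,\qquad Y(0)\ge\bar\kappa .
\]
For small $\e$ we have $C\e^{-2}Y\le\frac12e^Y$ whenever $Y\ge\bar\kappa$. Hence $T_{\e,\bar\kappa}\le2\e^3<t_1$.

Fix such an $\e<\e_1$, and consider
\[
I:=\{\kappa\in[0,\bar\kappa]:\ T_{\e,\kappa}>2t_1\}.
\]
By continuous dependence on the data, $I$ is open in $[0,\bar\kappa]$. It contains $0$ and does not contain $\bar\kappa$. Therefore $\kappa:=\sup I$ is positive and does not belong to $I$. By Lemma \ref{le-gap}, $T_{\e,\kappa}<t_1$.

On the other hand, $\phi+\kappa\psi(\cdot/\e)$ is the uniform limit of data in $\D$ whose existence times exceed $2t_1$. By the last assertion of Theorem \ref{th2}, the corresponding solution satisfies ii). In particular $(T-t)\|e^{u(t)}\|_\infty\to\infty$.
\end{proof}

\end{document}
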